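\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amsfonts,amssymb,setspace}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\F}{{\mathbf F}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\phi}{\varphi}

\title{On the size of a basis for the laws of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
We show that all laws of a finite group of order $n$ follow from its laws in at most $\log_2(n)+3$ variables. This quantitative form of the Oates--Powell theorem is optimal up to an additive constant. We deduce that the laws have a basis of total length $\exp(O((\log(n)\log\log(n))^2))$. Only the last estimate uses the classification of finite simple groups.
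\end{abstract}

\maketitle

\section{Introduction}

Let $\F_k$ be the free group on $x_1,\dots,x_k$. A word $w\in\F_k$ is a \emph{law} of a group $G$ if every substitution of elements of $G$ sends it to the identity. The groups that satisfy all laws of $G$ form the variety $\var(G)$, and a set of words that defines this variety is a \emph{basis} for the laws of $G$. For instance, $x_1^n$ and $[x_1,x_2]$ form a basis for the cyclic group of order $n$. A good deal is known about how short a single non-trivial law of a finite group can be, see \cite{thom,bt}. Much less is known about the size of a basis. B.~H.~Neumann \cite{bhn} asked in 1937 whether every finite group has a finite basis, and Oates and Powell \cite{op} proved that it does. By an earlier result of Birkhoff \cite{birkhoff}, the laws in any fixed number of variables are finitely based. So the content of the Oates--Powell theorem is that some number $k$ of variables is enough: a group, finite or not, lies in $\var(G)$ as soon as its $k$-generator subgroups do. The least such $k$ is called the \emph{axiomatic rank} of $\var(G)$.

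In this note we determine, up to an additive constant, how large the axiomatic rank can be. Let $\ell(G)$ be the largest number of strict inclusions in a chain of subgroups of $G$, so that $\ell(G)\le\log_2(n)$ for a group of order $n$. We prove that $\ell(G)+3$ variables always suffice, and we use this to find a basis whose total length is quasi-polynomial in $n$. We first treat prime groups, which disposes of infinite groups, and then critical groups. The parts are assembled in Theorem \ref{main} in the last section.

For a nilpotent group of class $c$ it is classical that $c+1$ variables suffice, see \cite{hn}. For general $G$, the standard proof of the Oates--Powell theorem is that of Kov\'acs and Newman \cite{kn}, presented in \cite[Chapter 5]{hn}. It passes through a law in about $n^2/2$ variables, and Birkhoff's argument then takes the basis from the multiplication table of a group of order up to $n^{n^k}$. We are not aware of a better general bound in the literature. Ara\'ujo, Ara\'ujo, Cameron, Lee and Raminhos \cite{aaclr} raise the question of explicit bounds for the critical groups in $\var(G)$ and extract one from the classical proof; we show that these groups are generated by $\ell(G)$ elements. Recently, Ren and Yue \cite{ry} proved that local finiteness of a group of exponent $e$ can be tested on subgroups with $r(e)$ generators. Their function $r$ is computable, but it comes from the restricted Burnside theorem and the completeness theorem of first-order logic. We need neither of these.

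In the other direction, the dihedral group of order $n=2^m\ge 8$ requires at least $m-1$ variables, and its variety contains a critical group of order at least $2^{n/8}$. For the length of a basis we only have a linear lower bound, and we do not know whether polynomial length can always be achieved.

\section{Preliminaries}

Commutators are left-normed and modules are right modules. Two elementary facts about normal subgroups $N_1,\dots,N_s$ of a group will be used without comment. First, deleting entries from $[N_1,\dots,N_s]$ can only make this subgroup larger. Second, if $N_i$ is generated by a conjugation-invariant set $X_i$, then $[N_1,\dots,N_s]$ is generated by the elements $[b_1,\dots,b_s]$ with $b_i\in X_i$.

For a finite group $X$ we write $\Fit(X)$ for the Fitting subgroup, $\Phi(X)$ for the Frattini subgroup and $d(X)$ for the least number of generators. We need the following standard results; see \cite[III.3--III.4]{huppert} for (a) and (b), \cite[Theorem 2.12]{isaacs} for (c), and \cite{gaschutz} for (d).
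\begin{enumerate}
\item[(a)] $\Fit(X)$ is the intersection of the centralizers of the chief factors of $X$.
\item[(b)] If $Y\lhd X$ and $Y\le\Phi(X)$, then $\Fit(X/Y)=\Fit(X)/Y$. If $\Phi(X)=1$, then $\Fit(X)$ is the product of the abelian minimal normal subgroups and has a complement.
\item[(c)] (Baer) If $\langle x,x^h\rangle$ is nilpotent for all $h\in X$, then $x\in\Fit(X)$.
\item[(d)] (Gasch\"utz) If $t\ge d(X)$, then every generating $t$-tuple of a quotient of $X$ lifts to a generating $t$-tuple of $X$.
\end{enumerate}

We call $\ell(X)$ the \emph{length} of $X$. A proper subgroup has smaller length, and $\ell(X)=\ell(Y)+\ell(X/Y)$ for $Y\lhd X$. In particular, the length of a solvable group is the number of prime factors of its order, counted with multiplicity.

\begin{lemma}\label{gen}
If a finite group $X$ has $q$ non-abelian composition factors, then $d(X)\le\ell(X)-q$.
\end{lemma}
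\begin{proof}
Adjoining elements one at a time shows that $d(X)\le d(Y)+\ell(X)-\ell(Y)$ for $Y\le X$, and in particular $d(X)\le\ell(X)$. Since $d$ is subadditive in extensions, it is enough to find a $2$-generator subgroup of length at least $3$ in every non-abelian simple group $T$. A group of length at most $2$ has prime power or squarefree order. So it is solvable, and its order is a product of at most two primes. Suppose that all $2$-generator subgroups of $T$ are of this kind, and take an element $x$ whose order is the largest prime divisor of $|T|$. Then $\langle x\rangle$ is normal in $\langle x,h\rangle$ for every $h\in T$, which is absurd.
\end{proof}

We fix an integer $m\ge1$ until the end of Section \ref{seccrit}. A \emph{cover} of a finite group $B$ is an epimorphism $\phi\colon K\to B$, where $K$ is a finite group in which the normal subgroups $R$ with $\ell(K/R)\le m$ have trivial intersection. A group $H$ is \emph{admissible} if every subgroup generated by at most $m+3$ elements is finite and has a cover. Quotients of admissible groups are admissible. The next lemma is essentially well known.

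\begin{lemma}\label{cover}
Let $B$ be a finite group that has a cover.
\begin{enumerate}
\item[(i)] There is a cover $\phi\colon K\to B$ with $\ker(\phi)\le\Phi(K)$.
\item[(ii)] Every nilpotent subgroup of $B$ has class at most $m$.
\item[(iii)] Every chief factor $M$ of $B$ satisfies $\ell(B/C_B(M))\le m$, with strict inequality if $M$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K\to B$ be a cover. For (i), replace $K$ by a minimal subgroup that maps onto $B$. For (ii), note that a Sylow $p$-subgroup of $K$ embeds in a product of $p$-groups of length at most $m$. For (iii), let $R_1,R_2,\dots$ be the normal subgroups with $\ell(K/R_j)\le m$, and put $K_0=K$ and $K_j=R_1\cap\dots\cap R_j$. Then $K_{j-1}/K_j$ is $K$-isomorphic to a normal subgroup of $K/R_j$. By the Jordan--H\"older theorem, $M$ is $K$-isomorphic to a chief factor of some $K/R_j$. Hence $B/C_B(M)$ is a quotient of $K/R_j$, and a proper one if $M$ is abelian.
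\end{proof}

A finite group is \emph{critical} if it does not lie in the variety generated by its proper sections. From the work of Oates and Powell we take the following lemma, see \cite{op} and \cite[51.37]{hn}.

\begin{lemma}\label{powell}
Let $H$ be a critical group that is generated by a subgroup $L$ and normal subgroups $N_1,\dots,N_s$, where none of the $N_i$ can be omitted. Then $[N_{\sigma(1)},\dots,N_{\sigma(s)}]\ne1$ for some permutation $\sigma$.
\end{lemma}

\section{Prime groups}

A group is \emph{prime} if $[X,Y]\ne1$ for all non-trivial normal subgroups $X$ and $Y$. Such a group has no non-trivial nilpotent normal subgroup. We will use that a commutator $[u,z^g]$ survives only in those quotients in which both $u$ and $z$ survive. This is the mechanism behind the law of Kov\'acs and Newman \cite{kn} and behind the commutator lemma in \cite[Lemma 2.1]{thom}. An extremal choice allows us to apply it only once.

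\begin{proposition}\label{prime}
An admissible prime group $H$ is finite, and $\ell(H)\le m$.
\end{proposition}
\begin{proof}
We first claim that for every $x\ne1$ there is $h\in H$ such that $\langle x,x^h\rangle$ is not nilpotent. Suppose that $x$ is an exception, and let $h_1,\dots,h_{m+1}\in H$. By (c), $x$ lies in the Fitting subgroup of the finite group $\langle x,h_1,\dots,h_{m+1}\rangle$. Lemma \ref{cover}(ii) gives $[x^{h_1},\dots,x^{h_{m+1}}]=1$. So the normal closure of $x$ in $H$ is nilpotent, which is impossible.

Assume now that the proposition fails for $H$. Consider all pairs $(B,M)$, where $B\le H$ is generated by at most $m+3$ elements and $M$ is a chief factor of $B$. Let $\lambda\le m$ be the largest value of $\ell(B/C_B(M))$, and call a pair \emph{extremal} if it attains this value. We claim that there is an extremal pair with
\begin{equation}\label{small}
d(B)\le m+1\qquad\text{and}\qquad C_B(M)\ne1.
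\end{equation}
Start with any extremal pair and write $M=X/Y$. Let $A$ be generated by an element of $X\setminus Y$ and by $\lambda$ elements that generate $B$ modulo $C_B(M)$. Then $A$ induces the same automorphisms on $M$ as $B$ does, and $(A\cap X)/(A\cap Y)\cong M$ is a chief factor of $A$. Thus $(A,M)$ is extremal, and we are done if $C_A(M)\ne1$.

Otherwise $\ell(A)=\lambda$, and $M$ is non-abelian and is the unique minimal normal subgroup of $A$. By assumption $A\ne H$. Take $a\in H\setminus A$ and put $A'=\langle A,a\rangle$, so that $d(A')\le\lambda+1$. By (a), $M$ acts non-trivially on some chief factor $M'$ of $A'$. Hence $A$ embeds in $A'/C_{A'}(M')$, and by the maximality of $\lambda$ this embedding is onto. So $(A',M')$ is extremal, and $C_{A'}(M')\ne1$ because $A'\ne A$. This proves the claim.

Let $(B,M)$ be an extremal pair satisfying \eqref{small}, and write $M=X/Y$ again. Let $N$ be minimal among the normal subgroups of $B$ that lie in $X$ but not in $Y$. Then $NY=X$. Choose non-trivial elements $u\in N$ and $z\in C_B(M)$. Since $H$ is prime, the normal closure of $z$ has trivial centralizer, so $x=[u,z^g]\ne1$ for some $g\in H$. Choose $h$ such that $\langle x,x^h\rangle$ is not nilpotent, and put $B'=\langle B,g,h\rangle$. This group has at most $m+3$ generators, and $x\notin\Fit(B')$. By (a), it has a chief factor whose centralizer $C$ does not contain $x$. Then $C$ contains neither $u$ nor $z$.

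As $u\notin C$, the minimality of $N$ gives $[N,B\cap C]\le N\cap C\le Y$. Thus $B\cap C\le C_B(M)$, and the inclusion is strict because $z\notin C$. We obtain
$$\ell(B'/C)\ge\ell(B/(B\cap C))>\ell(B/C_B(M))=\lambda,$$
which contradicts the definition of $\lambda$.
\end{proof}

Suppose that there is an infinite finitely generated admissible group. By Zorn's lemma it has an infinite quotient $H$ all of whose non-trivial normal subgroups have finite index. If two such subgroups commuted, then their intersection would be a finitely generated abelian torsion group of finite index, and $H$ would be finite. So $H$ is prime, contrary to Proposition \ref{prime}. We record the conclusion.

\begin{proposition}\label{locfin}
Every admissible group is locally finite.
\end{proposition}

\section{Critical groups}\label{seccrit}

We begin by extending Lemma \ref{cover}(iii) to admissible groups.

\begin{proposition}\label{chief}
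Let $M$ be a chief factor of a finite admissible group $H$. Then $\ell(H/C_H(M))\le m$, with strict inequality if $M$ is abelian.
\end{proposition}
\begin{proof}
If $M$ is non-abelian, then $H/C_H(M)$ has a unique minimal normal subgroup, which is perfect. So this group is prime and Proposition \ref{prime} applies.

Let $M$ be an elementary abelian $p$-group. Passing to a quotient, we may assume that $M$ is a minimal normal subgroup of $H$. Suppose that $\ell(H/C_H(M))\ge m$. Consider all pairs $(B,U)$, where $B\le H$ is generated by at most $m+2$ elements and $U=X/Y$ is a composition factor of the $\Fb_pB$-module $M$. If $v\in X\setminus Y$, then $U$ is a quotient of the submodule generated by $v$. So $U$ is a chief factor of $\langle B,v\rangle$, on which $v$ acts trivially. By Lemma \ref{cover}(iii), the largest value $\lambda$ of $\ell(B/C_B(U))$ is at most $m-1$. Again we call a pair extremal if it attains this value.

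We claim that there is an extremal pair with $d(B)\le m$ and $C_B(U)\not\le C_H(M)$. Take any extremal pair. Replacing $B$ by a subgroup with the same image in $B/C_B(U)$, we may assume that $d(B)\le\lambda$. If $C_B(U)\le C_H(M)$, then the image of $B$ in $H/C_H(M)$ has length $\lambda<m$, so there is an element $a\notin BC_H(M)$. Put $A=\langle B,a\rangle$, and let $V$ be a composition factor of the $\Fb_pA$-module $M$ whose restriction to $B$ has $U$ as a composition factor. Then $C_B(V)\le C_B(U)$. So the image of $B$ in $A/C_A(V)$ has length at least $\lambda$, and by maximality it is the whole group. Hence $(A,V)$ is extremal and $a\in BC_A(V)$. It follows that $C_A(V)\not\le C_H(M)$, and the claim is proved.

Let $(B,U)$ be such a pair and take $z\in C_B(U)\setminus C_H(M)$. Let $e\in\Fb_pB$ be an idempotent that acts as the identity on $U$ and as zero on all simple modules not isomorphic to $U$. The image $\Lambda$ of $\Fb_pH$ in $\mathrm{End}(M)$ is a full matrix algebra over a finite field, and the images of $e$ and $z-1$ in it are non-zero. Hence the elements $eg(z-1)h$ with $g,h\in H$ span the non-zero right ideal $e\Lambda(z-1)\Lambda=e\Lambda$. This right ideal contains a matrix with non-zero trace, so we can choose $g,h$ such that $eg(z-1)h$ is not nilpotent on $M$.

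Put $B'=\langle B,g,h\rangle$. Then $eg(z-1)h$ is non-zero on some composition factor $U'$ of the $\Fb_pB'$-module $M$. Since the idempotent $e$ is non-zero on $U'$, the restriction of $U'$ to $B$ has $U$ as a composition factor. Since $z$ acts non-trivially on $U'$, we get $C_B(U')<C_B(U)$. Therefore $\ell(B'/C_{B'}(U'))>\lambda$, although $d(B')\le m+2$. This is a contradiction.
\end{proof}

For the rest of this section, $H$ is an admissible critical group and $\bar H=H/\Phi(H)$. Write the socle of $\bar H$ as a direct product $M_1\times\dots\times M_s$ of minimal normal subgroups. For $J\subset\{1,\dots,s\}$ we put
$$C_J=\bigcap_{i\in J}C_H(M_i),\qquad r(J)=|\{i\in J\mid M_i\text{ is abelian}\}|.$$
The next lemma uses only the tools of the classical proof, see \cite[Chapter 5]{hn}.

\begin{lemma}\label{socle}
We have $C_{\{1,\dots,s\}}=\Fit(H)$. Moreover, let $I$ be a non-empty set of indices, and for $i\in I$ let $N_i$ be any normal subgroup of $H$ with image $M_i$ in $\bar H$. Then the commutator of these $N_i$, taken in a suitable order, is non-trivial.
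\end{lemma}
\begin{proof}
Let $V$ and $D$ be the products of the abelian and of the non-abelian $M_i$, respectively. By (b), $V=\Fit(H)/\Phi(H)$, and $V$ has a complement $L_0$ in $\bar H$. The centralizer of the socle is $V\times C_{L_0}(VD)$. The second factor is normal in $\bar H$ and meets the socle trivially, so it is trivial. This proves the first assertion.

The perfect group $D$ lies in $C_{\bar H}(V)=V\times C_{L_0}(V)$, and hence in $L_0$. Choose a non-trivial Sylow subgroup $S_i$ in each non-abelian $M_i$, and let $\bar L$ be the normalizer of $\prod S_i$ in $L_0$. The Frattini argument gives $L_0=\bar LD$, so $\bar H=\bar LM_1\cdots M_s$. The intersection of $\bar L$ with the socle is $\prod N_{M_i}(S_i)$, which projects onto none of $M_1,\dots,M_s$. By Dedekind's law, none of the $M_i$ can be omitted from the product. For $i\notin I$ let $N_i$ be the full preimage of $M_i$. We apply Lemma \ref{powell} to $N_1,\dots,N_s$ and the full preimage of $\bar L$, and then delete the entries with $i\notin I$.
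\end{proof}

\begin{proposition}\label{joint}
We have $\ell(H/C_J)+r(J)\le m$ for every $J\subset\{1,\dots,s\}$.
\end{proposition}
\begin{proof}
Let $J$ be a minimal counterexample. Proposition \ref{chief} shows that $|J|\ge2$. Put $r=r(J)$ and $t=m-|J|+1$. We will exhibit the failure inside a subgroup with $m+3$ generators.

\smallskip
\emph{Step 1. There is a subgroup $A\le H$ with $d(A)\le t+1$, such that $AC_H(M_i)=H$ for all $i\in J$ and $\ell(A/(A\cap C_J))>m-r$.}

Let $J'$ and $J''$ be distinct subsets of $J$ of size $|J|-1$. The non-abelian $M_i$ with $i\in J'$ give at least $|J'|-r(J')$ non-abelian composition factors of $H/C_{J'}$. By Lemma \ref{gen} and the minimality of $J$,
$$d(H/C_{J'})\le\ell(H/C_{J'})+r(J')-|J'|\le t.$$
The same holds for $J''$. Choose $t$ elements that generate $H$ modulo $C_{J'}$. By (d), applied to $H/C_{J''}\to H/C_{J'}C_{J''}$, we can multiply them by elements of $C_{J'}$ so that they also generate $H$ modulo $C_{J''}$. Let $X_0$ be the subgroup of $H/C_J$ that they generate. It maps onto $H/C_H(M_i)$ for every $i\in J=J'\cup J''$.

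If $\ell(X_0)>m-r$, we are done. Otherwise let $X$ be maximal among the subgroups of $H/C_J$ that contain $X_0$ and have length at most $m-r$. It is a proper subgroup, since $J$ is a counterexample. It maps onto $H/C_{J'}$, so it has at least $|J|-1-r$ non-abelian composition factors, and Lemma \ref{gen} gives $d(X)\le t$. We adjoin one element outside $X$ and lift the $t+1$ generators to $H$. This gives $A$.

\smallskip
\emph{Step 2. Construction of a subgroup $B$ with $m+3$ generators.}

By Step 1, the only $A$-invariant subgroups of $M_i$ for $i\in J$ are $1$ and $M_i$. Choose $I\subset J$ such that each of the subgroups $C_A(M_j)$, $j\in J$, equals $C_A(M_i)$ for exactly one $i\in I$. Take $y\in H$ whose image lies in $\prod_{i\in I}M_i$ and has all its coordinates non-trivial. The $A$-conjugates of this image generate a group that projects onto each $M_i$, $i\in I$. These are simple and pairwise non-isomorphic as groups with operators from $A$. By the Jordan--H\"older theorem for such groups, the conjugates generate all of $\prod_{i\in I}M_i$. So for each $i\in I$ we can choose $P_i$ minimal among the $A$-invariant subgroups of $\langle A,y\rangle$ with image $M_i$.

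Let $I^+$ consist of $I$ and all $i\in J$ for which $M_i$ is abelian. Let $N_i$ be the normal closure of $P_i$ in $H$ if $i\in I$, and the full preimage of $M_i$ if $i\in I^+\setminus I$. By Lemma \ref{socle} there are elements $b_i\in N_i$, $i\in I^+$, whose commutator in some order is non-trivial, and such that
$$b_i=p_i^{g_i}\quad\text{with }p_i\in P_i,\ g_i\in H\qquad(i\in I).$$
Note that $r$ of the $b_i$ belong to abelian $M_i$, and these lie in $\Fit(H)$. Let $B$ be generated by $A$, by $y$, by the $g_i$ for $i\in I$ and by the $b_i$ for $i\in I^+\setminus I$. Then $B$ contains every $P_i$ and every $b_i$, and
$$d(B)\le(t+1)+1+|J|=m+3.$$

\smallskip
\emph{Step 3. The contradiction.}

Let $\phi\colon K\to B$ be a cover with $\ker(\phi)\le\Phi(K)$. Put $K_0=\phi^{-1}(A)$ and $E=\phi^{-1}(B\cap\Fit(H))$. By (b), $E$ is a nilpotent normal subgroup of $K$. For $i\in I$ let $Q_i$ be minimal among the $K_0$-invariant subgroups of $K$ that map onto $P_i$. By the two minimal choices, a $K_0$-invariant subgroup of $Q_i$ with non-trivial image in $M_i$ is equal to $Q_i$.

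Lift the $b_i$ to $K$, in such a way that for $i\in I$ the lift lies in a conjugate of $Q_i$. The commutator of the lifts is non-trivial, so it lies outside some $R\lhd K$ with $\ell(K/R)\le m$. It follows that $Q_i\not\le R$ for all $i\in I$. Since $r$ entries of the commutator lie in $E$, it also follows that $ER/R$ has class at least $r$. Hence $\ell(ER/R)\ge r$.

Put $Z=K_0\cap ER$. Suppose that $\phi(Z)$ does not centralize $M_i$ for some $i\in I$. Then $[Q_i,Z]$ is a $K_0$-invariant subgroup of $Q_i$ with non-trivial image in $M_i$, so $[Q_i,Z]=Q_i$. Iterating this and using that $ER/R$ is nilpotent and normal, we get
$$Q_i=[Q_i,Z,\dots,Z]\le[K,ER,\dots,ER]\le R,$$
which is false. Therefore $\phi(Z)\le\bigcap_{i\in I}C_A(M_i)=A\cap C_J$. Since $K_0/Z$ embeds in $K/ER$, we conclude that
$$m\ge\ell(K/R)=\ell(K/ER)+\ell(ER/R)\ge\ell(A/(A\cap C_J))+r>m.$$
This contradiction completes the proof.
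\end{proof}

We apply this with $J=\{1,\dots,s\}$, so that $C_J=\Fit(H)$. Choose $\ell(H/\Fit(H))$ elements that generate $H$ modulo $\Fit(H)$. The group that they generate acts irreducibly on each abelian $M_i$. Together with one non-trivial element from each abelian $M_i$, their images therefore generate $\bar H$. As $d(H)=d(\bar H)$, we arrive at the following statement.

\begin{proposition}\label{critical}
Every admissible critical group is generated by $m$ elements.
\end{proposition}

\section{Relatively free groups}

We now turn to the length of words. For a finite group $X$, let $\diam(X)$ be the largest diameter of a connected Cayley graph of $X$. Schreier generators show that
\begin{equation}\label{schreier}
2\diam(X)+1\le(2\diam(X/Y)+1)(2\diam(Y)+1)\qquad\text{for }Y\lhd X.
\end{equation}
This inequality and the next lemma are due, up to the form of the bounds, to Babai and Seress \cite{bs}.

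\begin{lemma}\label{product}
If $T_1,\dots,T_r$ are non-abelian simple groups of order at most $n$, then $\diam(T_1\times\dots\times T_r)\le8r^3n^3$.
\end{lemma}
\begin{proof}
We may assume that $r\ge2$. Fix a generating set and an index $i$. For each $j\ne i$ there is an element of length at most $n^2$ that is non-trivial in coordinate $i$ and trivial in coordinate $j$. If $a$ and $b$ have length at most $L$ and are non-trivial in coordinate $i$, then so is $[a,b^g]$ for some $g$ of length at most $n$. This commutator has length at most $4L+4n$ and is trivial wherever $a$ or $b$ is. We combine our elements in pairs for at most $\lceil\log_2(r)\rceil$ rounds. Each round multiplies $L+2n$ by at most $4$. We end up with a non-trivial element of $T_i$, all of whose conjugates have length at most $4r^2(n^2+2n)\le8r^2n^2$. Every element of $T_i$ is a product of at most $n$ of these conjugates.
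\end{proof}

Let $G$ have order $n\ge3$, let $k\ge1$, and put $N=n^k$. Evaluating words at all $k$-tuples of $G$ gives a homomorphism $\F_k\to G^N$ whose kernel consists of the laws of $G$ in $k$ variables. Its image $K$ is the relatively free group of rank $k$ in $\var(G)$. Let $G_1,\dots,G_N\le G$ be the projections of $K$.

As in \cite[Section 3]{thom}, the point is that only few extension steps are needed. By a theorem of Glasby \cite{glasby}, a solvable group of order at most $n$ has derived length at most $\delta=\lceil3\log_2\log_2(n)+9\rceil$. Khukhro and Shumyatsky \cite{ks} proved that every finite group has a normal series whose factors are solvable or direct products of non-abelian simple groups, with the number of factors of the second kind at most the largest Fitting height of a solvable subgroup. For $G_i$ this number is at most $\delta$. Allowing trivial factors, we obtain normal series
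$$G_i=G_{i,0}\ge G_{i,1}\ge\dots\ge G_{i,h}=1,\qquad h=\delta(\delta+2),$$
such that for each $j$ the factors $G_{i,j}/G_{i,j+1}$ are either all abelian or all direct products of non-abelian simple groups.

Put $K_j=K\cap\prod_iG_{i,j}$. In the first case, $K_j/K_{j+1}$ is abelian of exponent dividing $n$ and of order at most $n^N$. Every generating set then contains one of size at most $N\log_2(n)$, so the diameter is at most $n^2N$. In the second case, the image of $K_j$ in each $G_{i,j}/G_{i,j+1}$ is normal. So $K_j/K_{j+1}$ is a subdirect product of at most $nN$ non-abelian simple groups of order at most $n$, and is thus isomorphic to the direct product of some of them. Lemma \ref{product} and \eqref{schreier} give
\begin{equation}\label{diam}
\diam(K)\le\big(17(n^2N)^3\big)^h.
\end{equation}

It remains to write down the usual presentation attached to a chain of subgroups. Let $K^{(i)}$ consist of the elements of $K$ that are trivial in the first $i$ coordinates. Choose a transversal $T_i\ni1$ of $K^{(i)}$ in $K^{(i-1)}$, so that $|T_i|\le n$. Represent each $t\in T=\bigcup_iT_i$ by a shortest word $\hat t\in\F_k$. Every $a\in K$ is uniquely of the form $t_1\cdots t_N$ with $t_i\in T_i$, and we set $w_a=\hat t_1\cdots\hat t_N$. Let $a_j\in K$ be the image of $x_j$, and let $P$ be the quotient of $\F_k$ by the relations
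$$x_j=w_{a_j}\quad(1\le j\le k),\qquad\hat t\,\hat u=w_{tu}\quad(t,u\in T).$$
These relations hold in $K$. Let $P_i\le P$ be generated by $\hat T_{i+1},\dots,\hat T_N$, so that $P_0=P$ and $P_N=1$. If $P_i$ is finite, then $\hat T_iP_i$ is a finite set that contains $1$ and is stable under left multiplication by the generators of $P_{i-1}$. Hence it equals $P_{i-1}$. By induction, $|P|\le\prod_i|T_i|=|K|$, and so $P\cong K$.

There are at most $k+(nN)^2$ relations, each of length at most $(N+2)\diam(K)$. In view of \eqref{diam}, this proves:

\begin{proposition}\label{present}
Let $G$ be a group of order $n\ge3$. The laws of $G$ in $\F_k$ are the normal closure of a set of words of total length at most $\exp(Ck\log(n)(\log\log(n))^2)$, where $C$ is an absolute constant.
\end{proposition}

\section{Dihedral groups}

Our lower bounds come from the wreath products $W_t=\Fb_2E_t\rtimes E_t$ with $E_t=(\Zb/2\Zb)^t$. They are the standard examples of groups whose nilpotency class is not seen by subgroups with few generators. The group $W_t$ has class $t+1$; a non-trivial commutator of this weight is $\prod_i(1+e_i)\in\Fb_2E_t$, where $e_1,\dots,e_t$ is a basis of $E_t$.

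\begin{proposition}\label{dihedral}
Let $D$ be the dihedral group of order $n=2^m$, where $m\ge3$. The axiomatic rank of $\var(D)$ is at least $m-1$. Moreover, $\var(D)$ contains a critical group $H$ with $d(H)\ge m-3$ and $|H|\ge2^{n/8}$.
\end{proposition}
\begin{proof}
Put $t=m-2$, so that $D=\Zb/2^{t+1}\Zb\rtimes\{\pm1\}$ has class $t+1$. The characters $\chi\colon E_t\to\{\pm1\}$ define a homomorphism $\Zb E_t\to\prod_\chi\Zb/2^{t+1}\Zb$. Let $X$ be its image. Then $X\rtimes E_t$ embeds in a direct power of $D$. By Fourier inversion, the kernel of the homomorphism lies in $2\Zb E_t$. So $W_t$ is a quotient of $X\rtimes E_t$ and belongs to $\var(D)$.

Any $t$ elements of $W_{t+1}$ lie in a subgroup $\Fb_2E_{t+1}\rtimes E$ with $E\cong E_t$, and this subgroup embeds in $W_t\times W_t$. Hence $W_{t+1}$ satisfies all laws of $D$ in $t$ variables. It has class $t+2$, so it is not in $\var(D)$. This proves the first assertion.

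Let $H$ be a section of $W_t$ of least order among those of class $t+1$. Then $H$ is critical. It has a normal subgroup $V$ such that $V$ and $H/V$ are elementary abelian. Choose $b_0,\dots,b_t\in H$ with $[b_0,\dots,b_t]\ne1$, and let $E_{t-1}$ act on $V$ through $b_2,\dots,b_t$. The element $v=[b_0,b_1]\in V$ is not annihilated by the sum of all elements of $E_{t-1}$. This sum lies in every non-zero ideal of $\Fb_2E_{t-1}$, so $v$ generates a free module. Therefore $|V|\ge2^{2^{t-1}}=2^{n/8}$, and $b_2,\dots,b_t$ are independent in $H/V$.
\end{proof}

\section{General case}

Let $G$ be a group of order $n\ge3$ and put $m=\ell(G)$. A $k$-generator group in $\var(G)$ is a quotient of a subgroup of $G^{n^k}$. So it has order at most $n^{n^k}$, and it has a cover.

Let $\mathfrak V$ be any subvariety of $\var(G)$, and let $\mathfrak W$ be the variety defined by the laws of $\mathfrak V$ in $m+3$ variables. Every group in $\mathfrak W$ with at most $m+3$ generators lies in $\mathfrak V$. Hence all groups in $\mathfrak W$ are admissible. Suppose that $\mathfrak W\ne\mathfrak V$. Then some finitely generated group lies in $\mathfrak W$ but not in $\mathfrak V$, and it is finite by Proposition \ref{locfin}. Such a group of least order is critical. By Proposition \ref{critical} it is generated by $m$ elements, and so it lies in $\mathfrak V$ after all. Thus $\mathfrak W=\mathfrak V$. Applying Proposition \ref{present} with $k=m+3$, we obtain our main result.

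\begin{theorem}\label{main}
Let $G$ be a finite group of order $n\ge3$, and let $m=\ell(G)\le\log_2(n)$.
\begin{enumerate}
\item[(i)] The variety $\var(G)$, and each of its subvarieties, is defined by laws in $m+3$ variables.
\item[(ii)] Every critical group in $\var(G)$ is generated by $m$ elements. In particular, its order is at most $n^{n^m}$.
\item[(iii)] The laws of $G$ have a basis in $m+3$ variables of total length at most
$$\exp\big(C(\log(n)\log\log(n))^2\big),$$
where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Writing the words of the basis in disjoint sets of variables and multiplying them, we obtain a single law of the same length that defines $\var(G)$. The proof of (i) applies without change to a variety generated by finitely many finite groups of length at most $m$. For example, the laws common to all groups of order at most $n$ follow from those in $\lfloor\log_2(n)\rfloor+3$ variables. The length of a group can also be much smaller than the logarithm of its order. We have $\ell(\mathrm{Sym}(r))<3r/2$ by \cite{cst}, so fewer than $3r/2+3$ variables suffice for $\mathrm{Sym}(r)$.

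The classification of finite simple groups enters Theorem \ref{main} only in (iii), through \cite{ks}. Using chief series of the groups $G_i$ instead, one can take $h\le2\log_2(n)$ in \eqref{diam}. This gives the bound $\exp(O(\log(n)^3))$ without the classification.

By Theorem \ref{main} and Proposition \ref{dihedral}, the largest axiomatic rank of the variety of a group of order at most $n$, where $n\ge8$, lies between $\lfloor\log_2(n)\rfloor-1$ and $\lfloor\log_2(n)\rfloor+3$. The number of generators in (ii) is likewise optimal up to an additive constant, and the bound on the order cannot be made subexponential in $n$. We do not claim that (iii) is sharp. If $G$ has prime order $n$, then every basis contains a word in which some variable has non-zero exponent sum divisible by $n$, so the total length is at least $n$. Whether every finite group has a basis of length polynomial in its order remains open.

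\end{document}
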